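\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{ques}{Question F}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ko}{\mathcal O}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Flat normal bundles in hyperk\"ahler manifolds]{Flat normal bundles in hyperk\"ahler manifolds\\ --- \\ Recognising a fibre from its normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$, and let $Z$ be a compact manifold of smaller, positive dimension, immersed in $X$ with numerically flat normal bundle. We show that $Z$ is a finite \'etale quotient of a torus. If the deformations of $Z$ fibre a neighbourhood of it, then $Z$ is an isotropic abelian variety. If $X$ is of type $\mathrm{K3}^{[2]}$, $\mathrm{K3}^{[3]}$, $\mathrm{Kum}_2$, $\mathrm{OG}6$ or $\mathrm{OG}10$ and $\dim Z\geq 2$, no assumption on deformations is needed: $Z$ is isotropic and forces a Lagrangian fibration on a bimeromorphic model of $X$, and for $\dim Z=n$ its image is a fibre of a Lagrangian fibration on $X$ itself.
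\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hyperk\"ahler manifolds are one of the three kinds of building blocks for compact K\"ahler manifolds with trivial first Chern class \cite{Bea83}, and their fibrations are very restricted. Let $X$ be such a manifold, of dimension $2n$ and with symplectic form $\sigma$. By work of Matsushita \cite{Mat99, Mat00}, the general fibre of a non-trivial fibration on $X$ is a torus of dimension $n$ on which $\sigma$ vanishes. Beauville asked whether, conversely, every Lagrangian torus in $X$ is a fibre \cite[Question~6]{Bea11}. The answer is yes, by Greb--Lehn--Rollenske \cite{GLR13}, Hwang--Weiss \cite{HW13} and Matsushita \cite{Mat14}; see also \cite{AC13}. H\"oring, Lazi\'c and Lehn \cite{HLL26} have recently extended this to certain Lagrangian subvarieties with normal crossings.

These results start from a subvariety that is already known to be Lagrangian, and to be a torus or a degeneration of one. The property shared by smooth fibres on any manifold is much weaker: the normal bundle is trivial. Compact leaves of foliations have flat normal bundle, and the problem of deciding when they come from fibrations has been studied in codimension one in \cite{CLPT18}. For regular foliations and Poisson structures, splitting theorems in the presence of a compact leaf are proved in \cite{DPPT22}. We consider the following question, in which no foliation is given.

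\begin{ques}
Which compact manifolds can be immersed in a hyperk\"ahler manifold with numerically flat normal bundle? Do they come from Lagrangian fibrations?
\end{ques}

Let $\phi\colon Z\to X$ be such a \emph{flat immersion}, with $0<\dim Z<2n$. Then $c_1(Z)=0$, so a priori $Z$ could have Calabi--Yau or hyperk\"ahler factors. Our first result excludes them.

\begin{intro}[Theorem \ref{thm:torus}]
Let $\phi\colon Z\to X$ be a flat immersion into any hyperk\"ahler manifold. Then a finite \'etale cover of $Z$ is a complex torus.
\end{intro}

We call $\phi$ \emph{free} if the deformations of $Z$ fibre a neighbourhood of it. This holds if the normal bundle is trivial and the deformations are unobstructed, which is the setting of the webs in \cite{HW13}.

\begin{intro}[Theorem \ref{thm:free}]
Let $\phi\colon Z\to X$ be a free immersion into any hyperk\"ahler manifold. Then $Z$ is an abelian variety and $\phi^*\sigma=0$. If $\phi$ is an embedding and $\dim Z\geq n$, then $Z$ is a fibre of a Lagrangian fibration.
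\end{intro}

Thus the isotropy of the fibres in Matsushita's theorem is a local phenomenon: it holds for proper fibrations of arbitrary open subsets of $X$ in the classical topology (Corollary~\ref{cor:local}). For almost holomorphic maps on projective $X$ this was shown in \cite{GLR13}. The proofs for fibrations and for almost holomorphic maps use a divisor class pulled back from the base, and there is no such class in our situation.

For five of the known deformation types we can drop both freeness and embeddedness. These types are
\begin{equation}\label{types}
\mathrm{K3}^{[2]},\quad \mathrm{K3}^{[3]},\quad \mathrm{Kum}_2,\quad \mathrm{OG}6,\quad \mathrm{OG}10. \tag{$\ast$}
\end{equation}
The list contains all known fourfolds and both of O'Grady's examples.

\begin{intro}[see Theorem \ref{thm:main}]
Let $X$ be of one of the types \eqref{types}, and let $\phi\colon Z\to X$ be a flat immersion with $\dim Z\geq 2$. Then $\phi^*\sigma=0$, and $X$ is bimeromorphic to a hyperk\"ahler manifold with a Lagrangian fibration whose class vanishes on $Z$. If $\dim Z=n$, then $\phi(Z)$ is smooth and is the support of a fibre of a Lagrangian fibration on $X$.
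\end{intro}

In particular, on these manifolds an immersed Lagrangian torus never crosses itself, in contrast with elliptic curves on K3 surfaces. The bound $\dim Z\geq 2$ is sharp (Example~\ref{ex:sharp}).

The proofs go as follows. A simply connected factor of $Z$ would survive in the twistor deformations of $X$. By a theorem of Verbitsky it would then be a hyperk\"ahler submanifold, and its deformations would split the holonomy. Near a free torus the second Chern class of $X$ vanishes in Dolbeault cohomology, whereas its contraction with $\sigma^{-1}$ is a non-zero multiple of $\bar\sigma$. Finally, we write the degree on $Z$ of the dual Beauville--Bogomolov class as a sum of three non-negative terms. For the types \eqref{types} this class is proportional to $c_2(X)$, so all three terms vanish.

Our answer to Question F is incomplete for the other deformation types, among them $\mathrm{K3}^{[n]}$ for $n\geq4$ and $\mathrm{Kum}_n$ for $n\geq 3$. There we prove the first two theorems and reduce the third to the vanishing of one intersection number; see Remark~\ref{rem:open}.

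\section{Preliminaries on hyperk\"ahler manifolds}

Throughout, $X$ is a \emph{hyperk\"ahler manifold} of dimension $2n$: it is compact, K\"ahler and simply connected, and $H^0(X,\Omega^2_X)$ is generated by a symplectic form $\sigma$. We fix a Ricci-flat K\"ahler metric on $X$. It has holonomy $\mathrm{Sp}(n)$ and parallel complex structures $I,J,K$, where $I$ is the given one. We may assume $\sigma=\omega_J+i\omega_K$.

\subsection{The Beauville--Bogomolov form and the second Chern class}
Let $q$ be the Beauville--Bogomolov form. It is rational, and its restriction to $H^{1,1}(X,\IR)$ has exactly one positive eigenvalue. The \emph{positive cone} $\mathcal C\subset H^{1,1}(X,\IR)$ is the component of $\{q>0\}$ that contains the K\"ahler classes. Its closure is self-dual with respect to $q$.

\begin{theo}[Huybrechts \cite{Huy03a, Huy03b}]\label{thm:cones}
Every class in $\mathcal C$ contains a K\"ahler current. A class $\alpha\in\overline{\mathcal C}$ with $q(\alpha,D)\geq0$ for all prime divisors $D$ lies in the closure of the birational K\"ahler cone.
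\end{theo}

On any complex manifold $M$, compact or not, a holomorphic vector bundle has Chern classes in $H^i(M,\Omega^i_M)$. They are compatible with pull-back and satisfy the Whitney formula for exact sequences \cite{BC65}. Define a map of sheaves $\Lambda\colon\Omega_X^2\to\ko_X$ by
\[ \eta\wedge\sigma^{n-1}=\Lambda(\eta)\,\sigma^n .\]
Up to a constant, $\Lambda(c_2(X))$ is the Rozansky--Witten class of the theta graph. Its non-vanishing is well known, see \cite{HS01}; we recall the argument.

\begin{lem}\label{lem:trace}
In $H^2(X,\ko_X)$ we have $\Lambda(c_2(X))=\lambda\bar\sigma$ with $\lambda\neq0$.
\end{lem}

\begin{proof}
As $\bar\sigma$ spans $H^2(X,\ko_X)$, the equation holds for some $\lambda$, and then
\[ \int_X c_2(X)\,(\sigma\bar\sigma)^{n-1}=\lambda\int_X(\sigma\bar\sigma)^n. \]
Since $c_2(X)$ has type $(2,2)$ and $\sigma+\bar\sigma=2\omega_J$, the left-hand side is a positive multiple of $\int_Xc_2(X)\,\omega_J^{2n-2}$. The manifold $(X,J)$ has the same Chern classes as $X$ and is Ricci-flat K\"ahler. So the last integral is a positive multiple of the squared $L^2$-norm of the curvature, which is not zero.
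\end{proof}

Let $q^\vee\in H^4(X,\mathbb Q)$ be the image under cup product of the form dual to $q$. Let $\omega$ be a K\"ahler class with $q(\omega)=1$, and complete it to an orthogonal basis $\omega,e_1,\dots,e_m$ of $H^{1,1}(X,\IR)$ with $q(e_i)=-1$. Then
\begin{equation}\label{eq:dual}
q^\vee=\frac{2\,\sigma\bar\sigma}{q(\sigma,\bar\sigma)}+\omega^2-\sum_{i=1}^m e_i^2,
\qquad\text{where } q(\sigma,\bar\sigma)>0.
\end{equation}

\begin{prop}[Beckmann--Song \cite{BS22}]\label{prop:BS}
If $X$ is of one of the types \eqref{types}, then $c_2(X)$ is a non-zero multiple of $q^\vee$.
\end{prop}

\subsection{Lagrangian fibrations}
A \emph{Lagrangian fibration} is a surjective holomorphic map from $X$ to a normal space whose fibres are connected and Lagrangian. In particular, all fibres have pure dimension $n$; compare \cite{Mat00}. We need two existence results.

\begin{theo}[\cite{GLR13, HW13, Mat14}]\label{thm:beauville}
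Every Lagrangian submanifold of $X$ that is a complex torus is a fibre of a Lagrangian fibration on $X$.
\end{theo}

\begin{theo}[\cite{Mat17, MR21, MO22}]\label{thm:syz}
Let $X$ be of type $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG}6$ or $\mathrm{OG}10$. Let $\ell\neq0$ be an integral class in the closure of the birational K\"ahler cone with $q(\ell)=0$. Then there are a hyperk\"ahler manifold $X'$, a bimeromorphic map $\psi\colon X\dashrightarrow X'$ and a Lagrangian fibration $f'\colon X'\to\IP^n$ such that $\ell$ is a positive multiple of the class of $\psi^*f'^*\ko(1)$.
\end{theo}

\section{Preliminaries on flat immersions}

\subsection{Basic definitions}
A vector bundle on a compact K\"ahler manifold is \emph{numerically flat} if it has a filtration by subbundles with Hermitian flat quotients. By \cite[Thm.~1.18]{DPS94} this is equivalent to the bundle and its dual being nef. The property is preserved by pull-backs and extensions, and it implies that the real Chern classes vanish.

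Let $\phi\colon Z\to M$ be a holomorphic immersion of a compact connected manifold into a complex manifold, with normal bundle $N_\phi=\phi^*T_M/T_Z$. A \emph{neighbourhood} of $\phi$ is a complex manifold $U$ containing $Z$ as a submanifold, together with a local biholomorphism $\Phi\colon U\to M$ extending $\phi$. To obtain one, pull back the complex structure of $M$ along the normal exponential map. We say that $\phi$ is \emph{free} if some neighbourhood admits a proper holomorphic submersion $p\colon U\to B$ onto a ball with $Z=p^{-1}(0)$. In that case $N_\phi$ is trivial.

\begin{defin}
A \emph{flat immersion} into $X$ is a holomorphic immersion $\phi\colon Z\to X$ of a compact connected manifold of dimension $k$, with $0<k<2n$, such that $N_\phi$ is numerically flat. Free immersions into $X$ are also assumed to satisfy $0<k<2n$.
\end{defin}

The source of a flat immersion is K\"ahler, and $c_1(Z)=0$ in real cohomology because $K_Z\cong\det N_\phi$. The composition of a flat immersion with a finite \'etale cover of $Z$ is again flat.

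\subsection{Sources of free and flat immersions}

\begin{lem}\label{lem:kodaira}
Let $\phi\colon Z\to M$ be an immersion with trivial normal bundle. Assume that $H^1(Z,\ko_Z)=0$, or that $M=X$ and $\phi$ is Lagrangian. Then $\phi$ is free.
\end{lem}

\begin{proof}
Let $U$ be a neighbourhood of $\phi$. The deformations of $Z$ in $U$ are unobstructed. In the first case this is Kodaira's theorem \cite{Kod62}, as $H^1(Z,N_\phi)=0$. In the second case it holds because $Z$ is a compact Lagrangian submanifold of the K\"ahler symplectic manifold $U$; see \cite{Voi92} and, for a non-compact ambient manifold, \cite{Hit99}.

Hence there is a family of deformations of $Z$ over a ball $B$ with $T_0B=H^0(Z,N_\phi)$. As $N_\phi$ is trivial, the evaluation map from the total space to $U$ has bijective differential along $Z$. After shrinking $B$, the total space is the required neighbourhood.
\end{proof}

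We will use more than once that on a compact connected K\"ahler manifold a non-zero section of a line bundle with $c_1=0$ has no zeros.

\begin{lem}\label{lem:sources}
Let $0<k<2n$.
\begin{enumerate}
\item Let $\mathcal Z\to S$ be a smooth proper family, over a manifold, of connected $k$-dimensional K\"ahler manifolds with $c_1=0$. Let $e\colon\mathcal Z\to X$ be holomorphic. If there is a point of a fibre $Z_s$ at which $e$ is submersive and $e|_{Z_s}$ is immersive, then $e|_{Z_s}$ is a free immersion.
\item Let $Z$ be a compact leaf of a regular holomorphic foliation of rank $k$ on an open subset of $X$. Then a finite \'etale cover of $Z$ maps to $X$ by a flat immersion.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a ball $B\subset S$ of dimension $2n-k$ through $s$ such that $e\colon\mathcal Z_B\to X$ has bijective differential at the given point. Its Jacobian restricts to a non-zero section of $K_{Z_s}$, which therefore has no zeros. So $e\colon \mathcal Z_B\to X$ is a local biholomorphism after shrinking $B$.

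(ii) The Bott connection is a flat holomorphic connection on the normal bundle. Hence $c_1(Z)=0$, and by the decomposition theorem \cite{Bea83} a finite \'etale cover of $Z$ has abelian fundamental group. On this cover the monodromy is triangular. So the normal bundle is an iterated extension of line bundles with $c_1=0$, and these are Hermitian flat.
\end{proof}

\section{Excluding simply connected factors}

The aim of this section is the following result.

\begin{theo}\label{thm:torus}
Let $\phi\colon Z\to X$ be a flat immersion. Then a finite \'etale cover of $Z$ is a complex torus.
\end{theo}

Let $h\colon\mathcal X\to\IP^1$ be the twistor family of the chosen metric, with $X_0=X$. Differentiably $\mathcal X=X\times\IP^1$, and the fibres $X_t$ carry the complex structures $aI+bJ+cK$ with $a^2+b^2+c^2=1$. A subvariety of $X$ is \emph{trianalytic} if it is analytic in every $X_t$.

\begin{theo}[Verbitsky \cite{Ver95}]\label{thm:verbitsky}
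Let $W\subset X$ be an irreducible closed analytic subvariety of codimension $c$ whose class has type $(c,c)$ on every $X_t$. Then $W$ is trianalytic.
\end{theo}

Verbitsky also observed that families of trianalytic subvarieties are metric products \cite{Ver98}. The end of the next proof is an elementary case of that principle.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By the decomposition theorem, $Z$ has a finite \'etale cover $T\times Y$ with $T$ a torus and $Y$ simply connected. Suppose that $\dim Y>0$. Restricting to a slice we get an immersion $j\colon Y\to X$ of codimension $c$, with $0<c<2n$.

The normal bundle of $Y$ in $\mathcal X$ is an iterated extension of trivial bundles and the pull-back of $N_\phi$, so it is numerically flat. Since $Y$ is simply connected and K\"ahler, Hermitian flat bundles on $Y$ are trivial and $H^1(Y,\ko_Y)=0$. The normal bundle is therefore trivial. By Lemma~\ref{lem:kodaira} there is a neighbourhood $\Phi\colon\mathcal U\to\mathcal X$ of $Y\to\mathcal X$ with a proper submersion $p\colon\mathcal U\to\mathcal B$ onto a ball. After shrinking $\mathcal B$, the map $h\circ\Phi$ takes values in a disc, so it is constant on the fibres of $p$. Thus $h\circ\Phi=g\circ p$ for a submersion $g\colon\mathcal B\to\IP^1$.

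For every $t$ near $0$, some fibre of $p$ is therefore immersed holomorphically in $X_t$. All these immersions are homotopic to $j$ as maps to the differentiable manifold $X$. So the class $j_*[Y]\in H^{2c}(X,\IR)$ has type $(c,c)$ on $X_t$ for all $t$ near $0$. This is an analytic condition on $t$, hence it holds for all $t\in\IP^1$.

We now return to the central fibre. Put $U=p^{-1}(g^{-1}(0))$. Then $\Phi\colon U\to X$ is a local biholomorphism, and we pull back the hyperk\"ahler structure to $U$. The image in $X$ of each fibre of $p|_U$ has class proportional to $j_*[Y]$, so it is trianalytic by Theorem~\ref{thm:verbitsky}. Consequently the holomorphic subbundle $V=\ker d(p|_U)\subset T_U$ is invariant under $J$ and $K$. This holds first on a dense subset of each fibre, and then everywhere by continuity.

Since $\sigma=\omega_J+i\omega_K$, the $\sigma$-orthogonal complement of $V$ equals its metric complement $V^\perp$. In particular $V^\perp$ is a holomorphic subbundle. An orthogonal decomposition into holomorphic subbundles is preserved by the Chern connection, which here is the Levi-Civita connection. So $V$ is parallel.

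A Ricci-flat metric is real analytic, so its local holonomy groups equal the restricted holonomy group \cite[Ch.~II, \S 10]{KN63}. This group is $\mathrm{Sp}(n)$, which acts irreducibly. As $V$ is neither $0$ nor $T_U$, we have a contradiction.
\end{proof}

\section{Free immersions are isotropic}

\begin{theo}\label{thm:free}
Let $\phi\colon Z\to X$ be a free immersion. Then $\phi^*\sigma=0$ and $Z$ is an abelian variety. In particular $\dim Z\leq n$. If $\phi$ is an embedding and $\dim Z=n$, then $Z$ is a fibre of a Lagrangian fibration on $X$.
\end{theo}

\begin{proof}
Let $\Phi\colon U\to X$ and $p\colon U\to B$ be as in the definition of freeness. By Theorem~\ref{thm:torus} there is a finite \'etale cover $A\to Z$ by a torus. The inclusion $Z\subset U$ is a homotopy equivalence, so the cover extends to a finite \'etale cover $U'\to U$. Write $\Phi'\colon U'\to X$ and $p'\colon U'\to B$ for the induced maps.

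Small deformations of a torus are tori. After shrinking $B$, the sheaf $p'_*T_{U'/B}$ is therefore free, and $p'^*p'_*T_{U'/B}\to T_{U'/B}$ is an isomorphism. Both ends of the sequence
\[ 0\to T_{U'/B}\to T_{U'}\to p'^*T_B\to0 \]
are then trivial bundles. Since $T_{U'}=\Phi'^*T_X$, we obtain
\[ \Phi'^*c_2(X)=0\quad\text{in } H^2(U',\Omega^2_{U'}). \]
The contraction $\Lambda$ commutes with pull-back along the local biholomorphism $\Phi'$. By Lemma~\ref{lem:trace}, $\Phi'^*\bar\sigma=0$ in $H^2(U',\ko_{U'})$. Hence the pull-back of $\bar\sigma$ to $A$ is $\bar\partial$-exact. It is a constant form, so it vanishes. This proves $\phi^*\sigma=0$.

The symplectic form now induces a surjection from the trivial bundle $N_\phi$ onto $\Omega^1_Z$. Choose $k=\dim Z$ one-forms that are independent at one point. Their wedge product is a non-zero section of $K_Z\cong\ko_Z$, so they are independent everywhere. A compact K\"ahler manifold with trivial tangent bundle is a torus.

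The subspace $\phi^*H^2(X,\IR)\subset H^2(Z,\IR)$ is rational, consists of $(1,1)$-classes and contains a K\"ahler class. It therefore contains a rational K\"ahler class, and $Z$ is projective. The last assertion follows from Theorem~\ref{thm:beauville}.
\end{proof}

\begin{cor}\label{cor:local}
Let $U\subset X$ be a connected open subset in the classical topology. Let $p\colon U\to B$ be a proper surjective holomorphic map with connected fibres onto a reduced complex space with $0<\dim B<2n$. Then the general fibre of $p$ is an isotropic abelian variety, and $\dim B\geq n$. If $\dim B=n$, the general fibre is a fibre of a Lagrangian fibration on $X$.
\end{cor}

\begin{proof}
By generic smoothness, the inclusion of the general fibre is free.
\end{proof}

\begin{cor}\label{cor:cover}
In the situation of Lemma~\ref{lem:sources}\,(i), the manifold $Z_s$ is an isotropically immersed abelian variety. In particular, no hyperk\"ahler manifold is covered by a family of K3 surfaces, simply connected Calabi--Yau manifolds, hyperk\"ahler manifolds or non-isotropic tori of smaller dimension, mapped to it by generically finite holomorphic maps. \qed
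\end{cor}

\section{From flat normal bundles to fibrations}

We now make no assumption on the deformations of $Z$.

\begin{theo}\label{thm:main}
Let $X$ be of one of the types \eqref{types}, and let $\phi\colon Z\to X$ be a flat immersion with $k=\dim Z\geq2$. Then the following holds.
\begin{enumerate}
\item We have $\phi^*\sigma=0$, so $k\leq n$, and $Z$ is a finite \'etale quotient of an abelian variety.
\item There are a bimeromorphic map $\psi\colon X\dashrightarrow X'$ to a hyperk\"ahler manifold and a Lagrangian fibration $f'\colon X'\to\IP^n$ such that $\mathcal L=\psi^*f'^*\ko(1)$ satisfies $c_1(\phi^*\mathcal L)=0$ in $H^2(Z,\IR)$.
\item If $\phi$ is free, then $f=f'\circ\psi$ is holomorphic near the image of a general small deformation of $Z$, and maps it to a point.
\item If $k=n$, then $\phi(Z)$ is smooth and is the support of a fibre of a Lagrangian fibration on $X$.
\end{enumerate}
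\end{theo}

The proof rests on a numerical criterion, Proposition~\ref{prop:criterion}, which holds for every deformation type. We begin with the positivity statement behind it.

\subsection{Restricting pseudo-effective classes}
An effective divisor may contain $\phi(Z)$, so its degree on $Z$ is not obviously non-negative. The usual remedy is to blow up $Z$ and subtract the exceptional divisor. For a flat normal bundle this does not change the degree.

\begin{lem}\label{lem:psef}
Let $\phi\colon Z\to X$ be a flat immersion of dimension $k$, and let $\theta$ be a K\"ahler class on $Z$. For every pseudo-effective class $\alpha\in H^{1,1}(X,\IR)$ we have
\[ \int_Z\phi^*\alpha\cdot\theta^{k-1}\geq0 .\]
\end{lem}

\begin{proof}
By continuity we may assume that $\alpha$ contains a K\"ahler current. By Demailly's regularisation theorem \cite{Dem92} it then contains a closed positive current $T$ with analytic singularities. This means that the local potentials of $T$ have the form $a\log\sum_j|g_j|^2+O(1)$, where $a>0$ and the $g_j$ are local generators of a coherent ideal sheaf.

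Let $\Phi\colon U\to X$ be a neighbourhood of $\phi$, and let $\mu\colon\widetilde U\to U$ be the blow-up of $Z$. The exceptional divisor $\pi\colon E\to Z$ is the bundle of lines in $N_\phi$, a compact K\"ahler manifold. Put $r=2n-k$ and $\xi=c_1(\ko(-E)|_E)$. The line bundle $\ko(-E)|_E$ is a quotient of $\pi^*N_\phi^\vee$, so $\xi$ is nef. Since the Chern classes of $N_\phi$ vanish, $\xi^r=0$.

Divide the pull-backs of the $g_j$ by the largest common power of a local equation of $E$. This shows that, for some $\nu\geq0$, the current $\mu^*\Phi^*T-\nu[E]$ is positive and its local potentials are not identically $-\infty$ on $E$. It therefore restricts to a closed positive current on $E$, whose class is $\pi^*\phi^*\alpha+\nu\xi$. Intersecting with nef classes we get
\[ 0\leq\int_E(\pi^*\phi^*\alpha+\nu\xi)\cdot\xi^{r-1}\cdot\pi^*\theta^{k-1}=\int_Z\phi^*\alpha\cdot\theta^{k-1}. \qedhere\]
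\end{proof}

\subsection{A numerical criterion}

\begin{prop}\label{prop:criterion}
Let $X$ be any hyperk\"ahler manifold, $\omega$ a K\"ahler class on it, and $\phi\colon Z\to X$ a flat immersion of dimension $k\geq2$. Then the number
\[ \delta=\int_Z\phi^*\bigl(q^\vee\cdot\omega^{k-2}\bigr) \]
is non-negative, and the following are equivalent.
\begin{enumerate}
\item $\delta=0$.
\item There is an integral $(1,1)$-class $\ell\neq0$ with $q(\ell)=0$, lying in the closure of the birational K\"ahler cone, such that the kernel of $\phi^*\colon H^2(X,\IR)\to H^2(Z,\IR)$ is $\ell^\perp$.
\end{enumerate}
If these conditions hold, then $\phi^*\sigma=0$ and $\phi^*\ell=0$.
\end{prop}

\begin{proof}
We may assume $q(\omega)=1$. Put $\theta=\phi^*\omega$ and $d=\int_Z\theta^k>0$. Define $u\in H^2(X,\IR)$ by
\[ q(u,\alpha)=\int_Z\phi^*\alpha\cdot\theta^{k-1}\qquad\text{for all }\alpha\in H^2(X,\mathbb C). \]
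The right-hand side vanishes for $\alpha=\sigma$, so $u$ has type $(1,1)$. It is non-zero because $q(u,\omega)=d$. By Theorem~\ref{thm:cones} and Lemma~\ref{lem:psef}, the form $q(u,\cdot)$ is non-negative on $\mathcal C$ and on all prime divisors. Hence $u\in\overline{\mathcal C}$, so that $q(u)\geq0$, and $u$ lies in the closure of the birational K\"ahler cone.

For $\alpha\in H^{1,1}(X,\IR)$, the Lefschetz decomposition on $Z$ reads
\[ \phi^*\alpha=\frac{q(u,\alpha)}{d}\,\theta+\alpha^0 \]
with $\alpha^0$ primitive. By the Hodge--Riemann relations, $\|\alpha^0\|^2:=-\int_Z(\alpha^0)^2\theta^{k-2}$ is positive unless $\alpha^0=0$. We have
\[ \int_Z(\phi^*\alpha)^2\,\theta^{k-2}=\frac{q(u,\alpha)^2}{d}-\|\alpha^0\|^2 .\]
Apply this to the basis $\omega,e_1,\dots,e_m$ in \eqref{eq:dual}. Since $\omega^0=0$ and $q(u,\omega)^2-\sum_iq(u,e_i)^2=q(u)$, the result is
\begin{equation}\label{eq:sum}
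\delta=\frac{2}{q(\sigma,\bar\sigma)}\int_Z\phi^*(\sigma\bar\sigma)\,\theta^{k-2}+\frac{q(u)}{d}+\sum_{i=1}^m\|e_i^0\|^2 .
\end{equation}
All three terms are non-negative, and the first vanishes only if $\phi^*\sigma=0$. In particular $\delta\geq 0$.

Suppose that $\delta=0$. Then $\phi^*\sigma=0$, $q(u)=0$, and $e_i^0=0$ for all $i$. Thus $\phi^*\alpha=q(u,\alpha)\,\theta/d$ for every $\alpha\in H^2(X,\IR)$, and the kernel of $\phi^*$ is $u^\perp$. This kernel is a rational hyperplane. So a positive multiple $\ell$ of $u$ is integral, and $\ell$ satisfies (ii).

Conversely, assume (ii). Then $\phi^*\alpha=q(\ell,\alpha)\,\theta'$ for a fixed class $\theta'$, and so $\phi^*q^\vee=q(\ell)\,\theta'^2=0$. Finally, both $\sigma$ and $\ell$ are orthogonal to $\ell$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem~\ref{thm:torus} there is a finite \'etale cover $A\to Z$ by a torus. The pull-back of $T_X$ to $A$ is an extension of a numerically flat bundle by a trivial one, so its real Chern classes vanish. Pull-back from $Z$ to $A$ is injective on real cohomology, hence $\phi^*c_2(X)=0$. By Proposition~\ref{prop:BS} we get $\phi^*q^\vee=0$, so the conditions of Proposition~\ref{prop:criterion} hold.

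In particular $\phi^*\sigma=0$, and $A$ is projective as in the proof of Theorem~\ref{thm:free}. This proves (i). Part (ii) follows by applying Theorem~\ref{thm:syz} to the class $\ell$.

For (iii), note that $\psi$ is an isomorphism in codimension one, so $f$ is given by sections $s_0,\dots,s_n$ of $\mathcal L$. Let $\Phi\colon U\to X$ and $p\colon U\to B$ be as in the definition of freeness. On every fibre $F$ of $p$ the bundle $\Phi^*\mathcal L$ has $c_1=0$. As $\Phi$ is open, $\Phi^*s_0$ does not vanish identically on a general $F$, and so it has no zeros there. The functions $\Phi^*(s_i/s_0)$ are then holomorphic near $F$ and constant on $F$.

It remains to prove (iv), and we may replace $Z$ by $A$. By (i) the immersion is Lagrangian, so $N_\phi\cong\Omega^1_A$ is trivial. By Lemma~\ref{lem:kodaira} it is free; let $\Phi$ and $p$ be as above. We first find an embedded torus among the deformations, and then come back to $A$.

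Let $X^\circ\subset X$ be the open set on which $f$ is holomorphic. By (iii), over a dense open subset of $B$ we have $f\circ\Phi=g\circ p$ for a holomorphic map $g$ to $\IP^n$. Since $f$ is dominant and $\Phi$ is open, the image of $g$ contains an open set. By Sard's theorem we can choose $b$ such that $g(b)$ is a regular value of $f|_{X^\circ}$. Then $\Phi$ immerses the compact $n$-fold $F=p^{-1}(b)$ into the smooth $n$-fold $(f|_{X^\circ})^{-1}(g(b))$. Its image $L$ is a compact connected component of the latter. Thus $L$ is a Lagrangian submanifold with trivial normal bundle. It follows that $\Omega^1_L$ is trivial and that $L$ is a torus. By Theorem~\ref{thm:beauville}, $L$ is a fibre of a Lagrangian fibration $\rho\colon X\to S$.

The map $\rho\circ\Phi$ contracts $F$. It sends nearby fibres of $p$ into a Stein open subset of $S$, so it contracts them too. By the identity principle it contracts all fibres of $p$. Hence $\rho\circ\Phi=g'\circ p$ for a holomorphic map $g'\colon B\to S$. The fibres of $\rho\circ\Phi$ have dimension $n$, so those of $g'$ are discrete.

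Put $s=g'(0)$. After shrinking $B$ we have $\Phi^{-1}(\rho^{-1}(s))=A$ as sets. Since $\Phi$ is a local biholomorphism, near each point of $\phi(A)$ the set $\rho^{-1}(s)$ consists of a single smooth branch of $\phi(A)$. Therefore $\phi(A)$ is smooth, and it is open and closed in the connected set $\rho^{-1}(s)$. So the two sets are equal. \qed

\subsection{Further applications and limits of the results}
Lemma~\ref{lem:sources}\,(ii) turns the theorems into statements about foliations. These may be singular, or defined only near the leaf.

\begin{cor}
Let $Z$ be a compact leaf in the regular locus of a holomorphic foliation on an open subset of $X$, with $0<\dim Z<2n$. Then $Z$ is a finite \'etale quotient of a torus. If $X$ is of one of the types \eqref{types} and $\dim Z\geq2$, then $Z$ is isotropic and $X$ is bimeromorphic to a hyperk\"ahler manifold with a Lagrangian fibration. In particular, there is no such leaf if $X$ is moreover projective of Picard number one. \qed
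\end{cor}

\begin{exam}\label{ex:sharp}
The hypotheses cannot be weakened in the following three ways.
\begin{enumerate}
\item Theorem~\ref{thm:main} fails for curves. Let $\Sigma$ be a quartic surface of Picard number one. The N\'eron--Severi lattice of the Hilbert square $\Sigma^{[2]}$ is $\langle4\rangle\oplus\langle-2\rangle$, which has no non-zero isotropic vector. But $\Sigma$ is covered by curves of geometric genus one \cite{MM83}. Adding a fixed point outside the curve gives a family of elliptic curves covering $\Sigma^{[2]}$. Its general member is a free immersion by Lemma~\ref{lem:sources}\,(i).
\item Corollary~\ref{cor:cover} fails for meromorphic maps. The subschemes containing a given point of $\Sigma$ form a surface birational to $\Sigma$, and these surfaces cover $\Sigma^{[2]}$.
\item Some assumption on the normal bundle is needed for isotropy. Namikawa found a symplectic torus embedded in a hyperk\"ahler manifold; see \cite[Ex.~4.1]{HM22}.
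\end{enumerate}
\end{exam}

\begin{rem}\label{rem:open}
The deformation type entered the proof of Theorem~\ref{thm:main} only through Proposition~\ref{prop:BS} and Theorem~\ref{thm:syz}. So the conclusions hold on every known deformation type for each flat immersion with $\delta=0$. For $\mathrm{K3}^{[n]}$ with $n\geq4$ and $\mathrm{Kum}_n$ with $n\geq3$, the classes $c_2(X)$ and $q^\vee$ are linearly independent \cite{BS22}. We do not know whether $\delta$ can be positive there.
\end{rem}

\end{document}
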